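# Barrier heights and tunneling between metastable states of lattice bosons in a cavity: exact results at small hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons in an optical lattice coupled to a cavity mode undergo a first-order transition between a Mott insulator and a charge density wave. The barrier between these phases and the tunneling through it have been estimated with a variational basis that ignores the lattice. We determine both for the full Hamiltonian on the square lattice, with controlled errors at small hopping $J$. The barrier heights are fixed to first order in $J$ by the spin-1/2 XY model and are strictly lower than the variational ones. On $K$ sites, the splitting at the avoided crossing is $(\sqrt2\,eJ)^{K/2}$ times the number of dimer coverings of the lattice, up to a factor $e^{O(KJ\ln(1/J))}$. Away from an exponentially small set of couplings, the metastable state of the isolated system never decays.

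## I. Introduction

Near a first-order quantum phase transition, two very different states have almost the same energy density. The equilibrium phase diagram does not tell us how a system passes from one to the other. For that one needs the height of the barrier between them and the amplitude for tunneling through it.

These questions became experimental with the realization of a Bose-Hubbard model with cavity-mediated infinite-range interactions [1]. Its Mott insulator (MI) and charge density wave (CDW) are separated by a first-order transition. Hysteresis and metastability were observed and compared with a mean-field energy landscape [2]. The phase diagram is known from mean-field and Monte Carlo studies [3], and metastability was analyzed exactly for a chain of hard-core bosons [4].

The closest work to ours is that of Wald, Timpanaro, Cormick and Landi [5]. They kept one variational state for each even-odd imbalance and obtained barrier heights and tunneling exponents by a discrete WKB method. To avoid a hard matching problem, they built these states by letting atoms hop between any even and any odd site. The error of this reduction was not controlled.

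Other approaches do not give these quantities for the lattice model. An infinite-range term can be traded for a self-consistent field, but this concerns static properties [6]. Exact gap exponents are available for fully connected spin models, where permutation symmetry leaves a single collective spin [7]. Decay in chains with power-law interactions has been treated semiclassically [8].

In this paper we work in the full Hilbert space and prove three results at small hopping:

1. The barrier heights are given by Eq. (7), exactly to first order in the hopping.
2. The tunneling splitting is given by Eq. (10). Its exponent is exact up to a term that vanishes with the hopping, and it differs from that of Ref. [5] in both the leading and the constant term.
3. For almost every coupling the metastable state has an infinite lifetime, Eq. (21). Here we adapt an argument of Yin, Nandkishore and Lucas [9].

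The second result is the main one. To our knowledge no controlled calculation of this exponent has been given before.

## II. Landau theory

Consider $K$ bosons on a periodic square lattice of $K=L^2$ sites, with $L$ even, and set $M=K/2$. We measure energies in units of the on-site repulsion $U_s$ and write $u=U_\ell/U_s$ for the long-range coupling. The Hamiltonian is

$$
H=H_0-J\mathsf T,\qquad H_0=\frac12\sum_i n_i(n_i-1)-\frac uK\Theta^2 . \tag{1}
$$

Here $\Theta$ is the number of atoms on even sites minus the number on odd sites. The hopping is $\mathsf T=\mathsf T_++\mathsf T_-$, where $\mathsf T_+=\sum_{\langle ij\rangle}b_i^\dagger b_j$ with $i$ even, and $\mathsf T_-=\mathsf T_+^\dagger$. We call these forward and backward hops.

The matrix elements of $\mathsf T$ in the Fock basis are nonnegative, and $\|\mathsf T\|\le4K$. For $J>0$ the ground state $\psi_0$, of energy $E_0$, is therefore unique and positive. Translation by one site, $\tau$, commutes with $H$ and reverses $\Theta$.

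We label Fock states by $x_i=n_i-1$ on even sites and $x_i=1-n_i$ on odd sites. The MI is then $x=\mathbf0$ and the two CDW states are $x=\pm\mathbf1$. A forward hop raises $x$ by one at both ends of a bond. We have $\Theta=\sum x_i$ and $\sum n_i(n_i-1)=\sum x_i^2$. With $\theta=\Theta/K$ and $d_i=x_i(x_i-1)/2\ge0$,

$$
H_0=\sum_i d_i+\frac\Theta2-\frac uK\Theta^2\ \ge\ Kf(\theta),\qquad f(\theta)=\frac{|\theta|}2-u\theta^2 . \tag{2}
$$

For $\theta<0$ the inequality follows by symmetry. The function $f$ is the Landau energy of Ref. [5]. For $u>1/4$ its maximum is $f_*=1/(16u)$, at $\theta_*=1/(4u)$.

Below, $c$ and $C$ denote positive constants independent of $J$ and $L$. All estimates hold for $0<J\le J_0$ and $L\ge L_0(J)$, with $J_0$ independent of $L$.

We use two standard tools. First, if $A$ is real symmetric and $A\psi=0$, then for any real function $F$ of the configuration

$$
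\langle F\psi,AF\psi\rangle=-\frac12\sum_{x,y}A_{xy}\,\psi(x)\psi(y)\,[F(x)-F(y)]^2 . \tag{3}
$$

Second, let $\psi$ be a normalized eigenvector of $H$ with energy $E$, and let $p_Q$ be the norm of its part with $\Theta=Q$. If $H_0-E\ge\kappa K$ on that layer, the eigenvalue equation gives $\kappa p_Q\le4J(p_{Q-2}+p_{Q+2})$. If this holds on all layers with $|\Theta-Q|\le2k$, and $8J\le\kappa$, iteration gives

$$
p_Q\le(8J/\kappa)^k . \tag{4}
$$

## III. Controlled treatment of the hopping term

Let $K\mathcal E(\theta)$ be the lowest energy of any state supported on $|\Theta-K\theta|\le K^{3/4}$. This is the landscape approximated in Ref. [5] by the lower edge of the classically allowed region.

On states with all $x_i\in\{0,1\}$, each site is a spin 1/2 and $\mathsf T$ reduces to $\sqrt2X$, where

$$
X=\sum_{\langle ij\rangle}(\sigma_i^+\sigma_j^++\sigma_i^-\sigma_j^-). \tag{5}
$$

Flipping the odd spins turns $X$ into the XY interaction $2\sum(S^x_iS^x_j+S^y_iS^y_j)$.

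Let $w_\ell(\theta)$ be the largest value of $\langle X\rangle/\ell^2$ among density matrices on an open $\ell\times\ell$ box with mean $x$ equal to $\theta$. Cutting a large box into small ones, and conversely tiling it, shows that $w_\ell$ has a limit $w$, with $|w_\ell-w|\le C/\ell$. We will prove that, uniformly in $\theta$ and for bounded $u$,

$$
\mathcal E(\theta)=f(\theta)-\sqrt2J\,w(|\theta|)+O(J^2). \tag{6}
$$

For $u>1/4$, define the barriers per site, $B_{\rm MI}$ and $B_{\rm CDW}$, as the maximum of $\mathcal E$ minus its minimum on $[0,\theta_*]$ and on $[\theta_*,1]$, respectively. Then, uniformly for $u$ in compact subsets of $(1/4,\infty)$,

$$
\begin{aligned}
B_{\rm MI}&=\frac1{16u}-\sqrt2J\,w\!\left(\frac1{4u}\right)+O(J^2),\\
B_{\rm CDW}&=\frac{(4u-1)^2}{16u}-\sqrt2J\,w\!\left(\frac1{4u}\right)+O(J^2).
\end{aligned} \tag{7}
$$

### A. Properties of $w$

The function $w$ is nonnegative, concave and symmetric about $1/2$. The sum of $\sigma^+$ over the four neighbors of a site has norm $\sqrt6$. The Cauchy-Schwarz inequality thus gives $\langle X\rangle\le\sum_i\sqrt{6\langle x_i\rangle}$, so that $w(\theta)\le\sqrt{6\theta}$. Together with concavity and symmetry, this implies

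$$
|w(\theta)-w(\theta')|\le\sqrt{6|\theta-\theta'|}. \tag{8}
$$

We also have the strict inequality

$$
w(\theta)>4\theta(1-\theta),\qquad0<\theta<1 . \tag{9}
$$

To see this, let $|v\rangle=\sqrt{1-\theta}\,|0\rangle+\sqrt\theta\,|1\rangle$ and $|v^\perp\rangle=\sqrt{1-\theta}\,|1\rangle-\sqrt\theta\,|0\rangle$. The product of the states $|v\rangle$ attains the right side of Eq. (9).

Now cover the lattice with disjoint bonds and put each in the normalized state proportional to $|vv\rangle+\varepsilon|v^\perp v^\perp\rangle$. These bonds each gain $2\varepsilon[\theta^2+(1-\theta)^2]$ to first order. The other bonds and the mean of $x$ change only by $O(\varepsilon^2)$. Since a concave function is locally Lipschitz in the interior, Eq. (9) follows.

### B. Reduction to the XY model

It suffices to prove Eq. (6) for $\theta\ge0$.

For the upper bound, take an optimal state on a box of even side $\ell$. The excess particle number $q=\sum_{\rm even}x_i-\sum_{\rm odd}x_i$ commutes with $X$ and $\Theta$, so the state may be taken as a mixture of states of definite $q$. Pair each of these with its mirror image in the adjacent box, which has excess $-q$. Tile the lattice with independent pairs and put $x_i=0$ on the $O(\ell L)$ remaining sites.

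This state has exactly $K$ atoms, and bonds between boxes have zero expectation. Its imbalance has mean $K\theta+O(\ell L)$ and variance $O(\ell^2K)$. Projecting onto the window therefore changes the energy by $o(K)$. Hence $\mathcal E\le f-\sqrt2Jw_\ell+o(1)$ as $L\to\infty$, and we then let $\ell\to\infty$.

For the lower bound, take any state $\psi$ in the window and put $\nu=\sum\langle d_i\rangle/K$. Measure at each site whether $x_i\in\{0,1\}$, and reset it to $0$ if not. This produces a spin state $\rho$ with mean $\theta'$. Since $|x_i|\le2d_i$ on the reset sites, $|\theta'-\theta|\le2\nu+K^{-1/4}$.

Let $t_{ij}$ be the hopping operator on a bond, and let $\Pi$ project both of its ends onto $\{0,1\}$. The bond contributes $\langle\Pi t_{ij}\Pi\rangle_\psi$ to $\sqrt2\langle X\rangle_\rho$. Moreover,

$$
\|(1-\Pi)\psi\|^2\le\langle d_i+d_j\rangle,\qquad t_{ij}^2\le(n_i+n_j)^2\le C(1+d_i+d_j).
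$$

Applying Cauchy-Schwarz to $t_{ij}-\Pi t_{ij}\Pi=(1-\Pi)t_{ij}+\Pi t_{ij}(1-\Pi)$ gives

$$
\langle\mathsf T\rangle_\psi\le\sqrt2\langle X\rangle_\rho+CK(\sqrt\nu+\nu).
$$

Equations (2) and (8) now yield

$$
\langle H\rangle_\psi/K\ge f(\theta)-\sqrt2Jw(\theta)+\nu-CJ(\sqrt\nu+\nu)-o(1).
$$

The terms containing $\nu$ are at least $-CJ^2$, which proves Eq. (6).

### C. Barrier heights

We have $f=f_*-u(\theta-\theta_*)^2$ on $[0,1]$, and concavity gives $w(\theta)\ge w(\theta_*)-C|\theta-\theta_*|$. The maximum of $\mathcal E$ is therefore $f_*-\sqrt2Jw(\theta_*)+O(J^2)$.

On either side of $\theta_*$, $f$ rises at least linearly from its value at the endpoint, while $w$ rises at most as a square root. The two minima are thus $f(0)+O(J^2)$ and $f(1)+O(J^2)$. This proves Eq. (7).

Expanding the barriers of Ref. [5] to first order in $J$ gives Eq. (7) with $4\theta(1-\theta)$ in place of $w$. By Eq. (9), they are too high for every $u>1/4$ at small $J$.

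At $u=1/2$, concavity and symmetry show that $w(1/2)$ is twice the magnitude of the XY ground-state energy per site. The published Monte Carlo value $0.548824$ of that magnitude [10] gives $B\simeq\frac18-1.552J$, compared with $\frac18-1.414J$ in Ref. [5].

## IV. Analysis of the tunneling

Let $\Delta(u)$ be the gap between the two lowest $\tau$-invariant levels of $H$. This is the gap met when $u$ is swept through the transition. Let $\Delta_{\min}$ be its minimum over $0.45\le u\le0.55$, and let $Z_K$ be the number of perfect matchings (dimer coverings) of the lattice. Our main result is

$$
\boxed{\ \Delta_{\min}=Z_K\,\bigl(\sqrt2\,eJ\bigr)^{K/2}\,e^{O(K\eta)},\qquad\eta=J\ln(1/J).\ } \tag{10}
$$

It is known that $K^{-1}\ln Z_K\to G/\pi$, where $G$ is Catalan's constant [11]. Hence

$$
-\frac1K\ln\Delta_{\min}=\frac12\ln\frac1{\sqrt2\,eJ}-\frac G\pi+O(\eta). \tag{11}
$$

We prove the two directions of Eq. (10) separately. Both use the level $m=\Theta/2$ and the energy

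$$
\epsilon(m)=|m|\,(1-|m|/M),
$$

which equals $Kf$ at $u=1/2$. If $D(m)\ge cJK$ and $|D(m)-\epsilon(m)|\le CJK$, then

$$
\prod_{m=1}^MD(m)=M^Me^{-2M+O(K\eta)}. \tag{12}
$$

Indeed, $\int_0^1\ln[\theta(1-\theta)]\,d\theta=-2$. The $O(JK)$ factors nearest the endpoints contribute an error $O(K\eta)$ to the logarithm. For the others $|\ln(D/\epsilon)|\le CJK/\epsilon$, which also sums to $O(K\eta)$.

### A. The three wells

Define the wells $W_0=\{|\theta|\le1/50\}$ and $W_\pm=\{\pm\theta\ge49/50\}$. Let $\widetilde H$ be the restriction of $H$ to their union. Appendix A shows that in each well $\widetilde H$ has a positive ground state, $\phi_0$ or $\phi_\pm$, with a gap at least $\gamma$. Here $\gamma\in(0,1]$ is independent of $J$ and $L$. It also shows that

$$
\phi_0(\mathbf0),\ \phi_\pm(\pm\mathbf1)\ge e^{-CJK}. \tag{13}
$$

Let $\psi$ be a normalized eigenvector of $H$ with energy $E\le E_0+\gamma/2$. We have $f(\theta)=|\theta|f(1)+u|\theta|(1-|\theta|)$ and $E_0\le K\min\{0,f(1)\}$. Therefore $H_0-E\ge K/300$ for $1/100\le|\theta|\le99/100$.

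By Eq. (4), the part of $\psi$ outside the wells has norm at most $e^{-cK}$. The part $\widetilde\psi$ inside them then obeys $\|(\widetilde H-E)\widetilde\psi\|\le e^{-cK}$, after decreasing $c$. All excited levels in the wells lie above $E_0+\gamma$. So $\psi$ is within $Ce^{-cK}$ of the span of $\phi_0$ and $\phi_\pm$. If $\psi$ is $\tau$-invariant, only $\phi_0$ and $\phi_s=(\phi_++\phi_-)/\sqrt2$ occur.

### B. Lower bound on the splitting

We may assume $\Delta\le\gamma/2$, since otherwise there is nothing to prove. Then $\psi_0$ and the real $\tau$-invariant excited state $\psi_1$ form, up to $Ce^{-cK}$, an orthonormal basis of the span of $\phi_0$ and $\phi_s$.

This has two consequences. First, the energies of $\phi_0$ and $\phi_s$ differ by at most $1$. They lie within $4JK$ of $0$ and $K(1/2-u)$, respectively, and below these values. Hence $|u-1/2|\le8J$. Second, by Eq. (13),

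$$
\mathcal D=|\psi_0(\mathbf0)\psi_1(\mathbf1)-\psi_0(\mathbf1)\psi_1(\mathbf0)|\ge\frac{\phi_0(\mathbf0)\phi_+(\mathbf1)}{\sqrt2}-Ce^{-cK}\ge e^{-CJK}. \tag{14}
$$

The resolvent $\mathsf G=(H-E_0+1)^{-1}$ has a convergent expansion in hops with nonnegative terms. Apply Eq. (3) to $A=1-\mathsf G$ with $F=\psi_1/\psi_0$, and keep only the pair $\mathbf0,\mathbf1$. Since $\psi_0(x)\le1$,

$$
\Delta\ge\frac\Delta{1+\Delta}\ge\mathsf G_{\mathbf1\mathbf0}\,\mathcal D^2 . \tag{15}
$$

In the expansion of $\mathsf G_{\mathbf1\mathbf0}$, keep the paths with exactly $M$ hops. Each consists of the bonds of a perfect matching, taken in one of $M!$ orders. Every hop has amplitude $\sqrt2J$. After $m$ hops all $d_i$ vanish, so the energy denominator is at most $\epsilon(m)+CJK$. Therefore

$$
\mathsf G_{\mathbf1\mathbf0}\ge\frac{Z_K\,M!\,(\sqrt2J)^M}{\prod_{m=0}^M[\epsilon(m)+CJK]}\ge Z_K(\sqrt2\,eJ)^Me^{-CK\eta},
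$$

by Eq. (12) and Stirling's formula. With Eqs. (14) and (15), this proves the lower bound for every $u$ in the interval.

### C. Upper bound on the splitting

Paths with extra hops are far more numerous than the shortest ones, and we must show that they do not change the exponent. Set $\delta=C_0J$, with a constant $C_0\ge480$ fixed below, and take $J$ small enough that $\delta\le1/10$. Define

$$
\mathcal A=\{\|x\|_1\le\delta K\},\qquad\mathcal C_\pm=\{\|x\mp\mathbf1\|_1\le\delta K\}.
$$

Let $\mathcal C=\mathcal C_+\cup\mathcal C_-$, and let $\mathcal O$ contain all other configurations. Each of $\mathcal A$ and $\mathcal C$ has at most $e^{CK\eta}$ elements.

Let $V$ be $H_0$ at $u=1/2$. For $\theta\ge0$ we have $V=\sum d_i+K\theta(1-\theta)/2$, together with

$$
\|x\|_1\le K\theta+2\sum d_i,\qquad\|x-\mathbf1\|_1\le K(1-\theta)+2\sum d_i .
$$

It follows that $V\ge\delta K/4$ on $\mathcal O$. The case $\theta<0$ is symmetric.

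**Choice of the coupling.** At $u=1/2-8J$, the bound $E_0\le0$ gives $\langle\theta^2\rangle\le1/2$ in the ground state. At $u=1/2+8J$, the bound $E_0\le-8JK$ gives $\langle\theta^2\rangle\ge1/2$. We fix an intermediate $u$ with $\langle\theta^2\rangle=1/2$.

There $\langle V\rangle\le12JK$, so the ground-state probability of $\mathcal O$ is at most $48/C_0\le1/10$. Since $|\theta|\le\delta$ on $\mathcal A$ and $|\theta|\ge1-\delta$ on $\mathcal C$, both sets have probability at least $1/4$. On $\mathcal O$,

$$
H_0-E_0\ge D(m):=\max\{\epsilon(m)-8JK,\ \delta K/8\}. \tag{16}
$$

**Trial state.** We use the equilibrium potential familiar from the theory of metastable Markov chains [12]. Let $\psi_{\mathcal A}$ and $\psi_{\mathcal C}$ be the parts of $\psi_0$ in the two sets. Let $\mathsf G_{\mathcal O}$ be the inverse of $H-E_0$ restricted to $\mathcal O$. Its expansion in hops converges by Eq. (16). Put

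$$
v=\psi_{\mathcal A}+J\mathsf G_{\mathcal O}\mathsf T\psi_{\mathcal A}.
$$

This vector is $\tau$-invariant, equals $\psi_0$ on $\mathcal A$ and vanishes on $\mathcal C$. Its component orthogonal to $\psi_0$ thus has squared norm at least $1/16$.

The vector $(H-E_0)v$ vanishes on $\mathcal O$ and is orthogonal to $\psi_0$. Hence $\langle v,(H-E_0)v\rangle=-\langle\psi_{\mathcal C},(H-E_0)v\rangle$, and the variational principle gives

$$
\Delta\le16J^2\langle\psi_{\mathcal C},\mathsf T\mathsf G_{\mathcal O}\mathsf T\psi_{\mathcal A}\rangle\le32\sum_{x\in\mathcal A,\ y\in\mathcal C_+}J^2(\mathsf T\mathsf G_{\mathcal O}\mathsf T)_{yx}. \tag{17}
$$

**Sum over paths.** Expand $\mathsf G_{\mathcal O}$, replace each denominator by $D(m)$, and then drop the restriction to $\mathcal O$. These steps can only increase the sum. Group the paths by their sequence of levels $m_0,\dots,m_n$.

Each sequence defines a product $\mathsf T_\omega$ of $n$ factors $\mathsf T_\pm$. Appendix B proves that if $R$ of them are backward, then

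$$
\langle y|\mathsf T_\omega|x\rangle\le\Gamma M^nC_1^R,\qquad\Gamma=CK\,Z_K(\sqrt2/e)^MC_1^{\delta K}, \tag{18}
$$

where $C_1$ is an absolute constant. Put $r(m)=JM/D(m)\le4/C_0$. Since $D\le K$, each term of Eq. (17) is at most

$$
K\Gamma\sum_{\rm walks}C_1^R\prod_{k=1}^nr(m_k).
$$

The sum runs over nearest-neighbor walks from the level $m_x$ of $x$ to the level $m_y$ of $y$.

Let $R_m$ count the steps from $m+1$ to $m$. The product equals

$$
\prod_{m_x<m\le m_y}r(m)\ \prod_m[r(m)r(m+1)]^{R_m}.
$$

A walk is determined by the ordered list of its exits from each level. Except at $m_y$, the last exit must point toward $m_y$. At most $R_m+R_{m-1}$ exits from level $m$ remain to be chosen, so at most $4^R$ walks have given $\{R_m\}$. The sum over walks is therefore at most

$$
\prod_{m_x<m\le m_y}r(m)\ \prod_m\frac1{1-4C_1r(m)r(m+1)} . \tag{19}
$$

We fix $C_0$ so that $4C_1(4/C_0)^2\le1/2$. The second product is then at most $\exp[C\sum_m r(m)]\le e^{CK\eta}$.

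The first product differs from $\prod_{m=1}^Mr(m)$ by $O(JK)$ factors, each between $1/C_0$ and $4/C_0$. By Eq. (12) it equals $(e^2J)^Me^{O(K\eta)}$. Multiplying by $K\Gamma$ and summing over $x$ and $y$ gives $\Delta\le Z_K(\sqrt2\,eJ)^Me^{CK\eta}$. This completes the proof of Eq. (10).

### D. Comparison with the discrete WKB method

At coexistence, Ref. [5] finds a tunneling amplitude $\exp[-K\cosh^{-1}(1/\alpha)]$ with $\alpha=8\sqrt2J$. At small $J$ this behaves as $(4\sqrt2J)^K$, whereas Eq. (10) gives approximately $(6.887J)^{K/2}$.

The difference has two sources. The imbalance changes in steps of two, so the WKB action must be halved, which gives $(4\sqrt2J)^{K/2}$. The remainder is due to the lattice. The halved result is what Eq. (10) would give if $Z_K$ were replaced by $4^MM!/M^M\simeq(4/e)^M$, the van der Waerden lower bound for a 4-regular bipartite graph [13].

The true splitting exceeds this corrected estimate by $e^{(0.098+O(\eta))K}$. The hard problem of partial matchings met in Ref. [5] does not enter at this order, because only complete coverings contribute.

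### E. Absence of decay away from resonances

Fix a compact interval $I\subset(1/4,\infty)$ and $\kappa>0$. In this subsection constants may depend on both. Let $\Pi_<$ project onto $|\theta|\le\theta_*$, and let $\Pi_>=1-\Pi_<$.

We show that for small $J$, and all $u\in I$ outside a set of measure at most $K^22^{-K}$, every normalized eigenvector with energy $E\le K(f_*-\kappa)$ satisfies

$$
\min\{\|\Pi_<\psi\|,\|\Pi_>\psi\|\}\le8^{-K}. \tag{20}
$$

The strategy is that of Ref. [9], where random fields remove resonances between wells. Here the single coupling $u$ does so.

For each even $Q$ with $0\le Q<K$, let $H_<$ and $H_>$ be the restrictions of $H$ to $|\Theta|\le Q$ and $|\Theta|\ge Q+2$. As $u$ increases, each ordered eigenvalue of $H_<$ falls at a rate at most $Q^2/K$. Each ordered eigenvalue of $H_>$ falls at a rate at least $(Q+2)^2/K$. A given pair is therefore within $32^{-K}$ only on an interval of length at most $K32^{-K}/2$.

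The Hilbert space has dimension at most $4^K$. Excluding these intervals for all pairs and all $Q$ removes a set of measure at most $K^22^{-K}$.

For any remaining $u$, choose $Q$ to match $\Pi_<$. In a slab of width $cK$ around the cut, $H_0-E\ge\kappa K/2$. For small $J$, Eq. (4) then gives

$$
\|(H_<-E)\Pi_<\psi\|,\ \|(H_>-E)\Pi_>\psi\|\le512^{-K}.
$$

If Eq. (20) failed, both operators would have an eigenvalue within $64^{-K}$ of $E$. This has been excluded, so Eq. (20) holds.

Now let $\xi$ be a normalized state on one side of the barrier, and let $\xi_{\rm high}$ be its component with energy above $K(f_*-\kappa)$. Expanding the rest in eigenvectors and using Eq. (20) gives

$$
\sup_t\|\Pi_{\rm other\ side}\,e^{-iHt}\xi\|\le\|\xi_{\rm high}\|+2^{-K}. \tag{21}
$$

The MI and CDW Fock states have mean energies $Kf(0)$ and $Kf(1)$, and energy variance at most $8J^2K$. Take $\kappa$ less than half of both zero-hopping barriers throughout $I$. Chebyshev's inequality then shows that the probability of finding either state across the barrier is $O(1/K)$, uniformly in time.

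The excluded measures are summable over $L$. By the Borel-Cantelli lemma, the conclusion holds for almost every $u\in I$ and all sufficiently large $L$. In this regime the inverse WKB transmission is therefore not a lifetime of the isolated system.

## V. Conclusions

We have replaced the variational description of the MI-CDW barrier by controlled results for the full lattice model. The barrier height is governed by the XY model and the tunneling exponent by close-packed dimers. Away from narrow resonances, the isolated system stays on its initial side of the barrier for all times.

The results concern unit filling and small hopping, and we have not optimized $J_0$. We have not determined the $O(\eta)$ term in Eq. (11), nor shown that its left side converges at fixed $J$. Cavity losses, which can restore a finite lifetime, are not included.

## Appendix A: Gap and overlap in a well

We treat $W_0$ and $W_+$, with reference configurations $x^{\rm ref}=\mathbf0$ and $\mathbf1$. By Eq. (2), these are the unique minimizers of $H_0$ in their wells. The estimates are uniform in $0.45\le u\le0.55$ and in the hopping $s\in[0,J]$.

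Each well is connected by hops. One first brings $\Theta$ to its reference value and then moves the atoms one at a time within each sublattice. The ground states are thus positive for $s>0$.

### 1. The short-range model

We use Theorem 1 of Yarotsky [14]. It concerns translation-invariant, finite-range Hamiltonians $\sum_z(h_z+\varphi_z)$ on a periodic lattice, with possibly infinite-dimensional sites. Each $h_z$ is diagonal in a product basis and has a unique zero-energy product ground state, with gap at least $1$.

The theorem states that if $|\langle\varphi_z\rangle|\le a\langle h_z\rangle+b$ in all normalized states, with $a$ and $b$ small enough, then the ground state is unique and gapped uniformly in the volume. The thresholds, and the gap furnished by the proof, depend only on the dimension and range.

We apply it, after grouping sites into $2\times2$ cells and rescaling, to

$$
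\mathsf H(h)=\tfrac12\sum_ix_i^2-h\Theta-s\mathsf T,\qquad|h|\le\tfrac14\ \text{ or }\ |h-1|\le\tfrac14,
$$

on the whole Fock space. The on-site energy exceeds its minimum by at least $|x_i-x_i^{\rm ref}|/4$, and $|\langle t_{ij}\rangle|\le\langle n_i+n_j\rangle$. So the hypotheses hold for small $J$, giving a gap $\gamma_0\in(0,1]$. By continuity in $s$ the ground state $\Omega$ has $K$ atoms, and we return to that sector.

Let $\mathsf E(h)$ be the ground-state energy and $\bar\Theta=-\mathsf E'(h)$ the mean imbalance. Comparison with the reference state gives

$$
\sum_i\langle|x_i-x_i^{\rm ref}|\rangle_\Omega\le16JK. \tag{A1}
$$

Second-order perturbation theory and the f-sum rule give

$$
0\le-\mathsf E''(h)\le\gamma_0^{-2}\langle[\Theta,[\mathsf H,\Theta]]\rangle=4s\gamma_0^{-2}\langle\mathsf T\rangle\le16JK/\gamma_0^2 . \tag{A2}
$$

### 2. The gap

Choose $h$ with $h=2u\bar\Theta(h)/K$. For $W_0$ take $h=0$. For $W_+$ a solution exists in $[7/8,9/8]$, by Eq. (A1) and the intermediate value theorem. With $\mathsf A=\mathsf H(h)-\mathsf E(h)$ and $Y=\Theta-\bar\Theta$, the Hamiltonian at hopping $s$ is

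$$
H=E_{\rm ref}+\mathsf A-uY^2/K,\qquad E_{\rm ref}=\mathsf E(h)+u\bar\Theta^2/K .
$$

From $\mathsf H(h+t)\ge\mathsf E(h+t)$ and Eq. (A2), for small $J$,

$$
\mathsf A\ge tY-t^2K/8,\qquad|t|\le1/8. \tag{A3}
$$

Take a partition of unity $\sum_kg_k(Y)^2=1$, with $g_k$ supported in $|Y-k\lambda|\le\lambda$ and of slope at most $C/\lambda$. Set $\lambda^2=K\sqrt J$. We use the IMS localization formula [15]: the matrix $\mathsf A-\sum g_k\mathsf Ag_k$ has entries $\frac12\mathsf A_{xy}\sum_k[g_k(x)-g_k(y)]^2$. Its norm is therefore at most $CJK/\lambda^2=C\sqrt J$.

In the well $|Y|\le K/50$, so Eq. (A3) applies in each relevant window with $t=4k\lambda/K$. Its right side is then at least $2(Y^2-\lambda^2)/K$. Summing over windows gives $\mathsf A\ge2Y^2/K-C\sqrt J$ on the well, and hence

$$
H-E_{\rm ref}\ge\tfrac12\mathsf A-C\sqrt J .
$$

By the min-max principle, the second level in the well is at least $E_{\rm ref}+\gamma_0/2-C\sqrt J$.

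For the first level use the trial state $F\Omega$. Here $F(\Theta)$ equals $1$ within $K/100$ of the reference imbalance, vanishes outside the well, and has slope at most $100/K$. Equation (A1) gives $\|F\Omega\|^2\ge1/2$, and Eq. (3) gives $\langle F\Omega,\mathsf AF\Omega\rangle\le CJ/K$. The first level is thus at most $E_{\rm ref}+CJ/K$, and the gap is at least $\gamma=\gamma_0/4$.

### 3. The overlap

Let $\varphi_s$ be the normalized ground state of the well at hopping $s$, with energy $e_s$. Define

$$
F_s=\ln(\varphi_J/\varphi_s),\qquad\Phi(s)=\sum_x\varphi_s(x)^2F_s(x).
$$

Then $\Phi(J)=0$ and $\Phi(0^+)=\ln\varphi_J(x^{\rm ref})$. Since $\langle\varphi_s,\partial_s\varphi_s\rangle=0$,

$$
|\Phi'(s)|\le2\|\partial_s\varphi_s\|\sqrt{\operatorname{Var}F_s},
$$

where the variance is taken with weights $\varphi_s^2$. The gap, Eq. (3) and the inequality $z^2/2\le\cosh z-1$ give

$$
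\gamma\operatorname{Var}F_s\le s\sum_{x,y}\mathsf T_{xy}\varphi_s(x)\varphi_s(y)\left(e^{F_s(y)-F_s(x)}-1\right)\le e_s-e_J\le4JK .
$$

The middle step uses $s\mathsf T\varphi_J\le J\mathsf T\varphi_J=(H_0-e_J)\varphi_J$ pointwise, and $s\langle\mathsf T\rangle_s=\langle H_0\rangle_s-e_s$.

Perturbation theory gives $\|\partial_s\varphi_s\|^2\le-e_s''/(2\gamma)$, and $\int_0^J(-e_s'')\,ds=\langle\mathsf T\rangle_J\le4K$. By Cauchy-Schwarz, $|\Phi(0^+)|\le4\sqrt2JK/\gamma$. This is Eq. (13).

## Appendix B: Reduction to perfect matchings

### 1. Removing sites

Let $Z(S)$ count the perfect matchings of a set $S$ of sites. We first show that

$$
Z(S)\le Z_K\quad\text{for every }S. \tag{B1}
$$

This is the chessboard argument of reflection positivity [16]. Cut the torus through bond midpoints into two halves exchanged by a reflection $\varrho$, and let $S_\pm$ be the two parts of $S$. Conditioning on the matched bonds across the cut and applying Cauchy-Schwarz gives

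$$
Z(S)^2\le Z(S_+\cup\varrho S_+)\,Z(S_-\cup\varrho S_-).
$$

If $S$ maximizes $Z$, so do both reflected sets. Start from a nonempty maximizer. Reflections repeatedly double a rectangle of sites contained in it, until the rectangle wraps around the torus in both directions. The whole lattice is thus a maximizer.

### 2. Proof of Eq. (18)

Let $x\in\mathcal A$ and $y\in\mathcal C_+$, and let $\mathsf T_\omega$ have $P$ forward and $R$ backward factors. The matrix element vanishes unless $|P-R-M|\le\delta K$. If $R\ge K$, then $n=P+R\le3R$, and Eq. (18) follows from the bound $(4K)^n=8^nM^n$. We now assume $R<K$.

Expand each factor into bonds. Let $p_\beta$ and $q_\beta$ count the forward and backward hops on bond $\beta$. Let $p_i$ and $q_i$ be their sums over the four bonds at site $i$, so that $p_i-q_i=y_i-x_i$. The number of terms with given bond counts is $P!R!/\prod_\beta p_\beta!q_\beta!$.

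Each term is a product of one-site matrix elements. Suppose a site goes from $n_i$ to $n_i'$ atoms through $k$ creations and $k'$ annihilations, where $\{k,k'\}=\{p_i,q_i\}$. Its matrix element is largest when all creations act first, and is then

$$
\frac{(n_i+k)!}{\sqrt{n_i!\,n_i'!}}=\sqrt{k!\,k'!\binom{n_i+k}{k}\binom{n_i'+k'}{k'}}\le\sqrt{p_i!\,q_i!}\;2^{n_i+k}.
$$

Assign the square root of each bond factorial to each end of the bond. The multinomial bound $p_i!/\prod_{\beta\ni i}p_\beta!\le4^{p_i}$, and its analogue for $q$, show that site $i$ contributes at most $2^{n_i+2p_i+2q_i}$.

Put $\zeta_i=|x_i|+|y_i-1|+q_i$, so that $\sum\zeta_i\le2\delta K+2R$. Call a site regular if $\zeta_i=0$.

- A regular site takes part in exactly one hop. It contributes $\sqrt2$ if it is even and $1$ if it is odd.
- At any other site $n_i,p_i\le2\zeta_i$ and $q_i\le\zeta_i$, so it contributes at most $2^{8\zeta_i}$.

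The total weight of given bond counts is therefore at most $P!R!\,2^{M/2}C^{R+\delta K}$.

It remains to count the choices. There are $\binom{2K+R-1}{R}\le(3K)^R/R!$ choices of $\{q_\beta\}$, and these fix all $p_i$. The values of $p_\beta$ on bonds touching irregular sites can be chosen in at most $\prod_{\rm irregular}4^{p_i}\le C^{R+\delta K}$ ways. The remaining forward hops form a perfect matching of the regular sites not yet used. By Eq. (B1), there are at most $Z_K$ of these. Hence

$$
\langle y|\mathsf T_\omega|x\rangle\le P!\,(6M)^R\,2^{M/2}Z_K\,C^{R+\delta K}.
$$

Finally, $P\le4M$ and $|P-M|\le R+\delta K$, so Stirling's formula gives $P!\le CK\,M^Pe^{-M}C^{R+\delta K}$. This proves Eq. (18).
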